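\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
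\DeclareMathOperator{\Spf}{Spf}

\title[Iterating the Gauss--Manin connection]{$p$-adic Iteration of the Gauss--Manin Connection for Hilbert Modular Forms by Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Kazi on overconvergent de Rham classes over Hilbert modular varieties at an odd unramified prime. The sheaves are glued from powers of partial Hasse invariants. A $p$-adic power of the Gauss--Manin connection is obtained as a limit of Lagrange interpolants of its integer powers. Beyond an explicit threshold, the radius of overconvergence is preserved.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many $p$-adic $L$-functions interpolate Petersson products involving powers of the Maass--Shimura operator. For ordinary families one can replace this operator by Serre's $\theta$, as in \cite{DR,BF}. For families of finite slope one needs overconvergence, which $\theta$ destroys. Andreatta and Iovita \cite{AI} therefore took $p$-adic powers of the Gauss--Manin connection itself, and Kazi \cite{Kaz} carried this out for Hilbert modular forms. The purpose of this paper is to give a short proof of the two main results of \cite{Kaz}.

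Let $L$ be a totally real field and $p$ an odd prime unramified in $L$. Let $K/\Q_p$ be an unramified extension of degree $d$ that splits $L$, and $\Sigma$ the set of embeddings $L\to K$. Let $\Lambda$ be a flat, topologically finitely generated $\cO_K$-algebra. A character of $(\cO_L\otimes\Z_p)^\times$ is an \emph{analytic weight} if it has the form $\prod_\sigma\exp(u_\sigma\log\sigma(\cdot))$ with $u_\sigma\in\Lambda$. A \emph{weight} is the product of an analytic weight and a classical one. The universal weight $k^0$ on the space $\mathfrak{W}^0_p$ of \cite{Kaz} is analytic. Let $\X_r$ be the usual formal model over $\Lambda$ of the locus $|\mathrm{Hdg}|^{p^{r+1}}\ge|p|$ in the Hilbert modular variety.

\begin{mainthm}\label{A}
Let $r\geq2$. To each analytic weight $k$ is attached a sheaf $\W_k$ on $\X_r$, compatibly with base change in $\Lambda$. It is the completed colimit of an increasing filtration by finite locally free sheaves $\Fil_i\W_k$. For $k=k^0$, the line bundle $\w_k=\Fil_0\W_k$ is the modular sheaf of \cite{AIP}. The sheaf $\W_k[1/p]$ is defined for every weight. For $m\in\N[\Sigma]$ it contains $\Sym^mH^1_{\mathrm{dR}}$, and $\w_m[1/p]=\uo^m$. \emph{[\S\ref{S3}]}
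\end{mainthm}

\begin{mainthm}\label{B}
The Gauss--Manin connection induces a connection $\nabla=\sum_\sigma\nabla_\sigma$ on $\W_k[1/p]$ satisfying Griffiths transversality. Let $k,s$ be weights, let $r\ge d+4$, and let $G\in H^0(\X_r,\W_k)[1/p]$ be killed by $U_{\mathfrak P}$ for all $\mathfrak P\mid p$. Then there is a class
\[
\nabla^s(G)\in H^0(\X_r,\W_{k+2s})[1/p],
\]
whose formation commutes with base change in $\Lambda$, and which equals $\prod_\sigma\nabla_\sigma^{m_\sigma}(G)$ when $s=m\in\N[\Sigma]$. \emph{[\S\ref{S4}]}
\end{mainthm}

These contain Theorems A and B of \cite{Kaz}, which are also stated for $p>2$; a class given on a larger neighbourhood is simply restricted to $\X_{d+4}$. The sheaves are those of \cite{Kaz} (Remark \ref{same}). Here $G$ and $\nabla^s(G)$ live on the same $\X_r$, whereas in \cite{Kaz} the neighbourhood shrinks.

The proofs in \cite{AI}, \cite{Mol} and \cite{Kaz} use vector bundles with marked sections over partial Igusa towers, and sum a series of the form $\exp(v\log\nabla^{p-1})$. Graham, Pilloni and Rodrigues Jacinto \cite{GPR} removed the restriction on the weights for modular curves. They construct an action of locally analytic functions on a cofinal system of neighbourhoods of the Igusa tower in the de Rham torsor, first over the ordinary locus and then beyond it. The closest recent work is that of Graham, van Hoften and Howe \cite{GHH}, who simplify this argument by a change of coordinates and extend it to the ordinary case of Hodge type by reduction to Siegel varieties. These two papers allow more general exponents than we do. For the theorems above, we need no Igusa tower, no Hodge--Tate map and no theory of locally analytic actions. Canonical subgroups appear only when we recall the definition of the sheaf of \cite{AIP} in order to compare it with ours.

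Let us describe the argument. The weights of the partial Hasse invariants form a basis of $\Lambda[\Sigma]$, so $p$-adic powers of their local lifts trivialize every analytic weight. This gives Theorem \ref{A}. For Theorem \ref{B}, put $M=p^d-1$, and let $E$ be a local monomial of weight $2M\sigma$ in these lifts. Multiplication by powers of $E$ moves all the classes $\nabla_\sigma^{Mj}G$ into one weight, where we can interpolate them:
\begin{equation}\label{main}
\nabla_\sigma^{Mw}G=\lim_{n\to\infty}\ \sum_{j=n}^{2n-1}\ell_{n,j}(w)\,E^{w-j}\,\nabla_\sigma^{Mj}G,
\qquad
\ell_{n,j}(Y)=\prod_{\substack{n\le l<2n\\ l\ne j}}\frac{Y-l}{j-l}.
\end{equation}
On $q$-expansions the $n$-th sum is correct modulo $p^{\lceil n/4\rceil}$. As a differential operator it has poles of order $O(n)$ along the Hasse divisor. On $\X_r$ such poles cost only $O(n/p^{r+1})$ powers of $p$, so the limit exists there. Because the nodes start at $n$ rather than $0$, the limit also performs the $p$-depletion. This is why no radius is lost.

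Several ingredients are borrowed. Trivializing $p$-adic weights by lifts of the Hasse invariant goes back to Coleman \cite{Col} and, for parallel weights, to Kisin--Lai \cite{KL}. The coordinates $x_\sigma$ below are those of \cite{Mol,Kaz}. Lemma \ref{closed} is the classical formula for powers of the Maass--Shimura operator, used in the same way in \cite{AI,Kaz}. Some trade between pole order and divisibility by $p$ occurs in all the proofs above. The new step is \eqref{main}, which reduces the convergence to a remark about division of polynomials.

\subsection{Application to the $p$-adic $L$-function}
In \cite{Kaz} the two theorems are applied to construct a twisted triple product $p$-adic $L$-function and to prove its interpolation formula (Theorem D there). Our sheaves and our operator $\nabla^s$ can be used in that application without change. We do not reprove its remaining steps, which concern slope projections and Euler factors.

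\section{The setup}\label{S2}

\noindent\textbf{Notation.} Put $g=[L:\Q]$, $\cO=\cO_K$, $M=p^d-1$ and $\T=(\cO_L\otimes\Z_p)^\times$. Let $\varphi$ be the Frobenius of $K$, and write $\sigma^-=\varphi^{-1}\sigma$ for $\sigma\in\Sigma$. Characters of $\T$ are written additively. Since $p$ is odd,
\begin{equation}\label{fact}
v_p(p^j/j!)\ge (j+1)/2\qquad(j\ge1).
\end{equation}

\subsection{The weight space}
A weight $k$ has well-defined \emph{exponents} $u_\sigma\in\Lambda$, such that $k=\prod\exp(u_\sigma\log\sigma(\cdot))$ on $1+p(\cO_L\otimes\Z_p)$. Any character $k\colon\T\to1+p\Lambda$ is analytic. Indeed, it kills the torsion, and $y\mapsto p^{-1}\log k(\exp(py))$ is a linear map $\cO_L\otimes\Z_p\to\Lambda$. This map is a $\Lambda$-combination of the $\sigma$ because $p$ is unramified. This applies to $k^0$, for which $\Lambda=\cO\langle T_1/p,\dots,T_g/p\rangle$.

Put $\kappa_\sigma=p\sigma^--\sigma\in\Z[\Sigma]$. Since $\kappa_\sigma\equiv-\sigma \pmod p$, the $\kappa_\sigma$ form a basis of $\Lambda[\Sigma]$. Telescoping gives
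\begin{equation}\label{tele}
M\sigma=\sum_{l=0}^{d-1}p^l\kappa_{\varphi^{-l}\sigma}.
\end{equation}
For $\alpha\in\T$ we have $\alpha^{\kappa_\sigma}\in1+p\cO$. So each analytic weight is, for a unique $a\in\Lambda^\Sigma$, the character
\[
[a]\colon\alpha\mapsto\prod_\sigma(\alpha^{\kappa_\sigma})^{a_\sigma}.
\]
The quotient $\Z[\Sigma]/\langle\kappa_\sigma\rangle$ is the character group of $(\cO_L/p)^\times$: a Frobenius orbit of length $f$ contributes a cyclic group of order $p^f-1$ to each. Thus every weight is $m+[a]$ with $m\in\Z[\Sigma]$, and $(m,a)$ is unique up to adding $(\sum b_\sigma\kappa_\sigma,-b)$ with $b\in\Z^\Sigma$.

\subsection{The Hilbert modular variety}
Fix $N\ge4$ and a fractional ideal $\mathfrak c$, both prime to $p$. Let $X/\cO$ be a smooth projective toroidal compactification, with boundary $D$, of the moduli scheme of $\mathfrak c$-polarized Hilbert--Blumenthal abelian schemes with $\mu_N$-level structure. We use the following standard facts \cite{Rap,Katz,AG,TX}.

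\begin{enumerate}
\item The special fibre of $X$ is irreducible. The canonical extension of $H^1_{\mathrm{dR}}$ is a sum of rank two bundles $H_\sigma$, with Hodge line subbundles $\uo_\sigma$. Each $H_\sigma$ is stable under the logarithmic Gauss--Manin connection. There is a Kodaira--Spencer isomorphism $\mathrm{KS}\colon\bigoplus\uo_\sigma^2\simeq\Omega^1_{X/\cO}(\log D)$.
\item Modulo $p$, Verschiebung induces maps $V\colon H_\sigma\to\uo_{\sigma^-}^p$. Their restrictions to the $\uo_\sigma$ are the partial Hasse invariants, whose product is the Hasse invariant up to sign.
\item There is a closed point $\xi$ of $X$ over the standard cusp whose completed local ring is $\cO[[q]]:=\cO[[q^{\beta_1},\dots,q^{\beta_g}]]$, where the $\beta_i$ are a basis of $\mathfrak c^{-1}$. Over this ring $H_\sigma$ has a basis $\omega_\sigma,\zeta_\sigma$, with $\omega_\sigma$ spanning $\uo_\sigma$, such that
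\begin{gather*}
dq^\beta=\sum_\sigma\sigma(\beta)q^\beta\,\mathrm{KS}(\omega_\sigma^2),\qquad
\nabla\omega_\sigma=\zeta_\sigma\otimes\mathrm{KS}(\omega_\sigma^2),\qquad\nabla\zeta_\sigma=0,\\
V\omega_\sigma=\omega_{\sigma^-}^p,\qquad V\zeta_\sigma=0.
\end{gather*}
\end{enumerate}
The last formula follows from the preceding ones because $V$ is horizontal. The same computation at the other cusps shows that $V$ extends across $D$.

\begin{defn}
A \emph{chart} is an affine open $\Spec R_0\subset X$ containing $\xi$, with bases $e_\sigma,f_\sigma$ of the $H_\sigma$ such that $e_\sigma$ spans $\uo_\sigma$, and with elements $h_\sigma,c_\sigma\in R_0$ such that
\[
Ve_\sigma\equiv h_\sigma e_{\sigma^-}^p,\qquad Vf_\sigma\equiv c_\sigma e_{\sigma^-}^p\pmod p.
\]
\end{defn}

Any two points of the projective scheme $X$ lie in an affine open on which these bundles are trivial. So finitely many charts cover $X$. The intersection of two charts is a chart in two ways. For a chart and an integer $r\ge2$, put
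\[
R=R_0\widehat\otimes_\cO\Lambda,\qquad h=\prod_\sigma h_\sigma,\qquad\rho=p^{r+1},\qquad\pi=p/h^\rho,\qquad\eta=p/h^{p^2}.
\]
Let $R_r$ be the $p$-adic completion of $R[\pi]$. By definition, $\X_r$ is glued from the $\Spf R_r$. Note that
\begin{equation}\label{cost}
h^{-\delta}\in p^{-\lceil\delta/\rho\rceil}R[\pi]\qquad(\delta\ge0).
\end{equation}

\section{$p$-adic interpolation of modular and de Rham sheaves}\label{S3}

In this section we prove Theorem \ref{A} by writing down local generators and transition functions.

\subsection{The sheaves $\w_k$ and $\W_k$}
Let $\cN=\bigoplus_{m\in\Z[\Sigma]}\cN_m$ be the graded algebra obtained from $\Sym(\bigoplus H_\sigma)$ by inverting local generators of the $\uo_\sigma$. On a chart,
\[
\cN_m=R_0[t]\,e^m,\qquad t_\sigma=f_\sigma/e_\sigma,\qquad e^m=\prod e_\sigma^{m_\sigma}.
\]
The constant polynomials give $\uo^m$. For $m\in\N[\Sigma]$, those of degree at most $m_\sigma$ in each $t_\sigma$ give $\Sym^mH^1_{\mathrm{dR}}=\bigotimes\Sym^{m_\sigma}H_\sigma$. Define
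\[
\bh_\sigma=h_\sigma e^{\kappa_\sigma},\qquad x_\sigma=(h_\sigma t_\sigma-c_\sigma)/\eta.
\]

\begin{lemma}\label{change}
\begin{enumerate}
\item The elements $\eta^j/j!$ lie in $R_r$ and tend to $0$. Hence $(1+y)^a=\sum_j\binom ajy^j$ converges for $y\in\eta R_r$ and $a\in\Lambda$, and obeys the usual rules.
\item For two charts on the same open set, $\bh'_\sigma/\bh_\sigma\in1+\eta R_r$ and $x'_\sigma\in R_r^\times x_\sigma+R_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\rho\ge3p^2$, \eqref{cost} gives $\eta^j\in p^{j-\lceil j/3\rceil}R_r$. Now (1) follows from \eqref{fact}.

For (2), write $e'_\sigma=\lambda_\sigma e_\sigma$ and $f'_\sigma=\nu f_\sigma+\nu'e_\sigma$, where $\lambda_\sigma,\nu$ are units. Modulo $p$,
\[
\lambda_{\sigma^-}^ph'_\sigma\equiv\lambda_\sigma h_\sigma,\qquad\lambda_{\sigma^-}^pc'_\sigma\equiv\nu c_\sigma+\nu'h_\sigma.
\]
The first congruence gives $\bh'_\sigma/\bh_\sigma\in1+(p/h_\sigma)R\subset1+\eta R_r$. In particular $\eta'/\eta\in R_r^\times$. The two congruences together give
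\[
h'_\sigma t'_\sigma-c'_\sigma\in\nu\lambda_{\sigma^-}^{-p}\eta x_\sigma+pR+pRt_\sigma.
\]
Finally $p\in\eta R$, and $pt_\sigma=(p/h_\sigma)(\eta x_\sigma+c_\sigma)\in\eta\big((p/h_\sigma)x_\sigma+R\big)$. Since $p/h_\sigma$ is topologically nilpotent, the claim follows.
\end{proof}

\begin{defn}\label{sheaf}
Let $k=m+[a]$, where we take $m=0$ if $k$ is analytic. On a chart, let $\W_k=\cO_{\X_r}\langle x\rangle\,\be_k$ be free on the symbol $\be_k=e^m\bh^a$, where $x=(x_\sigma)_\sigma$. Glue by the affine substitutions of Lemma \ref{change} and the rule
\[
\be'_k=\prod_\sigma(e'_\sigma/e_\sigma)^{m_\sigma}(\bh'_\sigma/\bh_\sigma)^{a_\sigma}\cdot\be_k.
\]
Let $\Fil_i\W_k$ consist of the polynomials of total degree at most $i$ in $x$, and put $\w_k=\Fil_0\W_k$.
\end{defn}

The cocycle condition holds by Lemma \ref{change}(1). The $\Fil_i\W_k$ are finite locally free, $\W_k$ is their completed colimit, and everything commutes with base change in $\Lambda$. The relation $\bh_\sigma=h_\sigma e^{\kappa_\sigma}$ shows that another choice of $(m,a)$ multiplies $\be_k$ by a monomial in the $h_\sigma^{\pm1}$. This is a unit of $R_r[1/p]$, so $\W_k[1/p]$ depends only on $k$. Sections can be multiplied, and their weights add.

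For a classical weight $m$ we may take $a=0$. Since $R_r[1/p][x]=R_r[1/p][t]$, the union of the $\Fil_i\W_m[1/p]$ is the pullback of $\cN_m$. So it contains $\Sym^mH^1_{\mathrm{dR}}$ if $m\in\N[\Sigma]$, and $\w_m[1/p]=\uo^m$.

\subsection{Comparison with the earlier sheaves}
Let $k=k^0=[a]$ and $2\le n\le r$. We recall the definition of the modular sheaf from \cite[\S\S3--4]{AIP}. There is a formal scheme $\mathfrak F\to\X_r$ carrying a character $P\colon H_n\to\mu_{p^n}$ of the canonical subgroup and an invariant differential $\omega=\sum\lambda_\sigma e_\sigma$. These have the following properties.
\begin{itemize}
\item We have $\uo_{H_n}/p=\uo/p$, and $\omega\equiv P^*(dT/T)\pmod p$.
\item Each $\lambda_\sigma$ divides $h$ \cite[Proposition 4.1]{AIP}.
\item The group $\T\cdot(1+p^nh^{-p^n/(p-1)}\mathrm{Res}_{\cO_L/\Z}\mathbb G_a)$ acts on $\mathfrak F$ by scaling $\omega$, and the invariant functions are $\cO_{\X_r}$.
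\end{itemize}
The modular sheaf consists of the functions $F$ on $\mathfrak F$ with $F(\alpha\omega)=k(\alpha)^{-1}F(\omega)$.

\begin{prop}\label{compare}
The modular sheaf is canonically isomorphic to $\w_k$.
\end{prop}

\begin{proof}
Verschiebung commutes with $P$ and is the identity of $\mu_{p^n}$. Hence $V\omega\equiv\omega^{(p)}$, that is, $h_\sigma\lambda_\sigma\equiv\lambda_{\sigma^-}^p\pmod p$. The value of $\bh_\sigma$ at $\omega$ is therefore
\[
\bh_\sigma(\omega)=h_\sigma\lambda_\sigma\lambda_{\sigma^-}^{-p}\in1+ph^{-p}\cO_{\mathfrak F}\subset1+\eta\cO_{\mathfrak F}.
\]
It satisfies $\bh_\sigma(\alpha\omega)=\alpha^{-\kappa_\sigma}\bh_\sigma(\omega)$. So $\prod\bh_\sigma(\omega)^{a_\sigma}$ is an invertible function of weight $k$. Any other function of weight $k$ is an invariant multiple of it. These local generators have the transition functions of Definition \ref{sheaf}.
\end{proof}

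This completes the proof of Theorem \ref{A}.

\begin{rem}\label{same}
The de Rham sheaf of \cite{Kaz} is the weight $k$ part of the functions on a space of linear forms. These forms send $\lambda_\sigma e_\sigma$ to an element close to $1$, and $\lambda_\sigma(h_\sigma f_\sigma-c_\sigma e_\sigma)$ to a multiple of $\eta$. The ratio of the second value to the first is $\eta x_\sigma$. So that space is a polydisc over $\mathfrak F$ with invariant coordinates $x_\sigma$, and its weight $k$ part is $\w_k\langle x\rangle=\W_k$. This identification is not used below.
\end{rem}

\section{$p$-adic iteration of the Gauss--Manin connection}\label{S4}

In this section we prove Theorem \ref{B}. Poles along $h=0$ will be counted with $p$ inverted, and divisibility by $p$ will be read off from $q$-expansions. On a chart, put
\[
B=R\langle x\rangle,\qquad B_r=R_r\langle x\rangle,\qquad A_n=h^{-n}B[1/p].
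\]
Thus $B_r$ is the $p$-adic completion of $B[\pi]$. An endomorphism of $B[1/ph]$ has \emph{cost} at most $\delta$ if it maps $A_n$ into $A_{n+\delta}$ for all $n\ge0$.

\subsection{The connection on $\W_k$}
The Gauss--Manin connection and $\mathrm{KS}$ define derivations $\nabla_\sigma$ of $\cN$ of degree $2\sigma$. On a chart $\nabla_\sigma=e_\sigma^2\partial$, where the derivation $\partial$ preserves $R_0$ and each $R_0e_\tau+R_0f_\tau$. Hence
\begin{equation}\label{der}
\partial e_\tau/e_\tau\in R+Rt_\tau,\qquad\partial t_\tau\in R+Rt_\tau+Rt_\tau^2.
\end{equation}
We extend $\partial$ by $\Lambda$-linearity, continuity, the Leibniz rule and $\partial\bh^a=\bh^a\sum a_\tau\partial\bh_\tau/\bh_\tau$.

\begin{lemma}\label{conn}
This defines maps $\nabla_\sigma\colon\W_k[1/p]\to\W_{k+2\sigma}[1/p]$, which are bounded on each chart and raise the filtration by at most one. In the bases $\be_k$ and $\be_ke_\sigma^2$, the map $\nabla_\sigma$ has cost at most $p^2+1$.
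\end{lemma}

\begin{proof}
We have $h^{p^2}h_\tau t_\tau=px_\tau+h^{p^2}c_\tau\in B$, so $t_\tau\in A_{p^2+1}$. By \eqref{der}, both $\partial\be_k/\be_k$ and
\[
\partial x_\tau=p^2\frac{\partial h}{h}x_\tau+\frac{h^{p^2}}p\big(t_\tau\partial h_\tau+h_\tau\partial t_\tau-\partial c_\tau\big)
\]
lie in $A_{p^2+1}$. Their degrees in $x$ are at most $1$ and $2$ respectively. Also $\partial h^{-n}\in A_{n+1}$. This gives the cost and the claim on the filtration. Boundedness follows from these formulas, from $\partial\pi=-\rho\pi\,\partial h/h$ and from \eqref{cost}. The local maps glue because $\partial(1+y)^a=a(1+y)^{a-1}\partial y$.
\end{proof}

Via $\mathrm{KS}$, the sum $\nabla=\sum\nabla_\sigma$ is a logarithmic connection on $\W_k[1/p]$ satisfying Griffiths transversality. This is the first assertion of Theorem \ref{B}.

\subsection{$\nabla$ on $q$-expansions}
Put $z_\sigma=\zeta_\sigma/(p\omega_\sigma)$ and $\sR=\Lambda[[q]]\langle z\rangle$. For the basis $\omega_\sigma,\zeta_\sigma$ one may take $h_\sigma=1$ and $c_\sigma=0$, and then $x_\sigma=z_\sigma$. So the computation in Lemma \ref{change}(2) shows that, for any chart,
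\[
h\in\cO[[q]]^\times,\qquad\bh_\sigma\in(1+p\cO[[q]])\,\omega^{\kappa_\sigma},\qquad x_\sigma\in\cO[[q]]^\times z_\sigma+\cO[[q]].
\]
This defines $q$-expansion maps $B_r\to\sR$ and $B_r\be_k\to\sR\,\omega^k$. Here $\omega^k$ is a symbol, and $\be_k$ maps to a unit times $\omega^k$. The $q$-expansion of a section does not depend on the chart.

\begin{lemma}\label{qexp}
An element of $B[1/p]$ with $q$-expansion in $p^j\sR$ lies in $p^jB$. The map $B_r\to\sR$ is injective.
\end{lemma}

\begin{proof}
The domain $R_0/p$ embeds in its completion $(\cO/p)[[q]]$ at $\xi$. Tensoring with $\Lambda/p$ over the field $\cO/p$, we see that $B/p\to\sR/p$ is injective. As $\sR$ has no $p$-torsion, the first claim follows.

Let $F=\sum b_l\pi^l$ have zero $q$-expansion, where $b_l\in B$ tends to $0$. The partial sum $F_j=\sum_{l<j}b_l\pi^l$ has $q$-expansion in $p^j\sR$, and $h^{\rho(j-1)}F_j\in B$. By the first claim, $F_j\in p\pi^{j-1}B$. Letting $j\to\infty$ gives $F\in pB_r$. Since $F/p$ also has zero $q$-expansion, $F\in\bigcap p^jB_r=0$.
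\end{proof}

\begin{lemma}\label{transfer}
Let $S$ be a $\Lambda$-linear endomorphism of $B[1/ph]$ of cost at most $\delta$. Suppose that $S$ sends $B[1/h]$ to elements with $q$-expansion in $p^j\sR$. Then $S(B[\pi])\subset p^{j-\lceil\delta/\rho\rceil}B[\pi]$.
\end{lemma}

\begin{proof}
For $b\in B$, Lemma \ref{qexp} gives $h^{\rho l+\delta}S(bh^{-\rho l})\in p^jB$. Hence $S(b\pi^l)\in p^jh^{-\delta}\pi^lB$. Now apply \eqref{cost}.
\end{proof}

Let $k$ have exponents $u_\sigma$. We call $\mu=q^\beta z^I\omega^k$, for $I\in\N^\Sigma$, a \emph{monomial}. Define
\[
C_j(\gamma,Y)=\binom Yj\prod_{l=1}^j(\gamma+Y-l).
\]
Thus $j!\,C_j$ is a polynomial with integer coefficients, of degree $2j$ in $Y$.

\begin{lemma}\label{closed}
With $\gamma=u_\sigma-I_\sigma$, we have for all $n\ge0$
\[
\nabla_\sigma^n\mu=\sum_{j=0}^nC_j(\gamma,n)\,\sigma(\beta)^{n-j}(pz_\sigma)^j\,\mu\,\omega_\sigma^{2n}.
\]
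\end{lemma}

\begin{proof}
The formulas at the cusp give $\nabla_\sigma\mu=(\sigma(\beta)+\gamma pz_\sigma)\mu\,\omega_\sigma^2$. For the $j$-th term of the sum, $\gamma$ is replaced by $\gamma+2n-j$. So the induction step is the identity
\[
C_j(\gamma,n+1)=C_j(\gamma,n)+(\gamma+2n-j+1)\,C_{j-1}(\gamma,n).
\]
After removing the common factor $\prod_{l=1}^{j-1}(\gamma+n-l)$, this follows from Pascal's rule and $j\binom nj=(n-j+1)\binom n{j-1}$.
\end{proof}

Let $s$ be a weight with exponents $v_\sigma$. Define $\Theta^s\colon\sR\,\omega^k\to\sR\,\omega^{k+2s}$ term by term, by $\Theta^s\mu=0$ if $\beta\notin\T$ and
\begin{equation}\label{theta}
\Theta^s\mu=s(\beta)\prod_\sigma\bigg(\sum_{j\ge0}C_j(u_\sigma-I_\sigma,v_\sigma)\Big(\frac{pz_\sigma}{\sigma(\beta)}\Big)^j\bigg)\mu\,\omega^{2s}\qquad\text{if }\beta\in\T.
\end{equation}
The sums converge in $\sR$ by \eqref{fact}.

\subsection{Iteration of $\nabla$}
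It remains to show that $\Theta^s$ preserves overconvergence.

\begin{theorem}\label{iter}
Let $r\ge d+4$ and let $k,s$ be weights. There is a unique map
\[
\nabla^s\colon H^0(\X_r,\W_k)[1/p]\to H^0(\X_r,\W_{k+2s})[1/p]
\]
that acts as $\Theta^s$ on $q$-expansions. It is $\Lambda$-linear and bounded.
\end{theorem}

\begin{proof}
By Lemma \ref{qexp} the map is unique, and maps constructed on different charts agree on the overlap. So we work on one chart.

Since $M$ is a $p$-adic unit, we can write $s=\sum s_\sigma$, where $s_\sigma(\alpha)=\sigma(\alpha)^{i}(\sigma(\alpha)^M)^{w}$ for some integer $0\le i<M$ and some $w\in\Lambda$ depending on $\sigma$. Then $v_\sigma=i+Mw$. Let $\Theta_\sigma$ be defined like $\Theta^{s}$, with $s_\sigma$ in place of $s$ and with the condition $\beta\in\T$ replaced by $p\nmid\sigma(\beta)$. It changes neither $\beta$ nor $u_\tau-I_\tau$ for $\tau\ne\sigma$. Hence $\Theta^s$ is the composite of the $\Theta_\sigma$, and it suffices to treat one $\sigma$.

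Put $E=\prod_{l<d}\bh_{\varphi^{-l}\sigma}^{2p^l}$. By \eqref{tele}, $E$ is $e_\sigma^{2M}$ times a divisor of $h^M$. Its $q$-expansion is $E(q)\,\omega_\sigma^{2M}$ with $E(q)\in1+p\cO[[q]]$. With $\ell_{n,j}$ as in \eqref{main}, define
\[
T_j=E^{w-j}\nabla_\sigma^{i+Mj},\qquad S_n=\sum_{j=n}^{2n-1}\ell_{n,j}(w)\,T_j.
\]
These are bounded operators from weight $k$ to weight $k+2s_\sigma$. We write them in the bases $\be_k$ and $\be_ke_\sigma^{2i}E^w$. By Lemma \ref{conn}, the cost of $T_j$ is at most
\begin{equation}\label{poles}
(p^2+1)(i+Mj)+Mj\le(p^2+2)M(j+1).
\end{equation}

We claim that on $q$-expansions
\begin{equation}\label{cong}
S_n\equiv\Theta_\sigma\pmod{p^{\lceil n/4\rceil}}.
\end{equation}
Both sides act term by term, so it is enough to check this on a monomial $\mu$.

Suppose first that $p\mid\sigma(\beta)$. By Lemma \ref{closed}, $T_j\mu$ is divisible by $p^{Mj}$, hence by $p^n$ for $j\geq n$. The denominator $(j-n)!\,(2n-1-j)!$ of $\ell_{n,j}$ divides $(n-1)!$, whose valuation is at most $n/2$. So $S_n\mu$ is divisible by $p^{\lceil n/2\rceil}$, while $\Theta_\sigma\mu=0$.

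Suppose next that $\sigma(\beta)$ is a unit, so that $\sigma(\beta)^M\in1+p\cO$. Put
\[
\Phi(Y)=E(q)^w\sigma(\beta)^i\cdot\Big(\frac{\sigma(\beta)^M}{E(q)}\Big)^Y\cdot\sum_{j\ge0}C_j(u_\sigma-I_\sigma,\,i+MY)\Big(\frac{pz_\sigma}{\sigma(\beta)}\Big)^j.
\]
Then $T_j\mu=\Phi(j)\,\mu\,\omega^{2s_\sigma}$ and $\Theta_\sigma\mu=\Phi(w)\,\mu\,\omega^{2s_\sigma}$. Each of the two factors involving $Y$ has the form $\sum_jP_j(Y)\,p^j/j!$, with $P_j\in\sR[Y]$ of degree at most $2j$. By \eqref{fact}, the coefficient of $Y^l$ in each factor is divisible by $p^{\lceil l/4\rceil}$. The same then holds for their product:
\[
\Phi(Y)=\sum_l\Phi_lY^l,\qquad\Phi_l\in p^{\lceil l/4\rceil}\sR.
\]
Now $\sum_j\ell_{n,j}(Y)\,j^l$ is the remainder of $Y^l$ on division by the monic polynomial $\prod_{j=n}^{2n-1}(Y-j)$. So it lies in $\Z[Y]$, and it equals $Y^l$ when $l<n$. Therefore $\sum_j\ell_{n,j}(w)\Phi(j)-\Phi(w)$ is a $\Lambda$-combination of the $\Phi_l$ with $l\ge n$. This proves \eqref{cong}.

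It follows that $S_{n+1}-S_n$ is divisible by $p^{\lceil n/4\rceil}$ on $q$-expansions. By \eqref{poles} its cost is at most $\delta_n=(p^2+2)M(2n+2)$. Since $\rho\ge p^{d+5}$ and $p\ge3$, we have $\delta_n/\rho<(n+1)/10$. Lemma \ref{transfer} now gives
\[
(S_{n+1}-S_n)(B_r)\subset p^{\lceil n/4\rceil-\lceil(n+1)/10\rceil}B_r.
\]
Hence the $S_n$ converge to a bounded operator on $B_r[1/p]$. By \eqref{cong}, the limit acts as $\Theta_\sigma$ on $q$-expansions.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{B}]
Formula \eqref{theta} commutes with base change in $\Lambda$, so the same holds for $\nabla^s$. On $q$-expansions, $U_{\mathfrak P}$ discards the terms with $\beta\notin\mathfrak{Pc}^{-1}$. It relabels the other terms and scales them by units and powers of $p$. So if $G$ is killed by every $U_{\mathfrak P}$, its $q$-expansion involves only $\beta\in\T$. For such $\beta$ and $s=m\in\N[\Sigma]$, Lemma \ref{closed} shows that $\Theta^s=\prod\nabla_\sigma^{m_\sigma}$. By Lemma \ref{qexp}, $\nabla^s(G)=\prod\nabla_\sigma^{m_\sigma}(G)$.
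\end{proof}

\begin{rem}
Let $s$ be analytic and take its exponents $v_\sigma$ as variables, replacing $\Lambda$ by $\Lambda\langle v\rangle$. Each $q$-expansion coefficient of $\nabla^s(G)$ is then a convergent power series in $v$, and is determined by its values on $(M\N)^\Sigma$. So every construction that is analytic in $s$ and interpolates the integer powers of $\nabla$ yields this same class.
\end{rem}

\end{document}
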